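# Copyless Cost-Register Automata: A Short Proof of Non-Closure under Reverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazowiecki and Riveros found a function over the max-plus semiring that no copyless cost register automaton (CRA) computes, although one computes its reverse. This also separates copyless CRA from weighted automata. We give a short proof of their theorem. For suitable words $u$ and $v$, the output of a copyless CRA on $u^4vu^2$ is at most its output on $u^3vu^3$, and their function violates this inequality.

## 1. Introduction

Cost register automata, introduced by Alur et al. [2], compute functions from words to a semiring. They are deterministic finite automata whose transitions update finitely many registers. In a *copyless* CRA, no transition uses the same register twice. Copyless CRA can be simulated by weighted automata (WA) [6], so it is natural to ask whether the two models coincide.

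Mazowiecki and Riveros [7] showed that they do not. Over the natural numbers, the Fibonacci sequence separates the models. Their main theorem [7, Theorem 2] treats the harder case of the max-plus semiring, and also shows that copyless CRA are not closed under reverse. Its proof eliminates the constant $-\infty$, puts the automaton in a normal form, passes to a bottom strongly connected component and constructs reset words. It then estimates all registers asymptotically on a two-parameter family of words, and compares coefficients of the resulting quadratic polynomials. We know of no other proof. The short inexpressibility arguments in [1] concern a weaker model, in which two registers cannot be added.

In this paper we prove the same theorem by running the unmodified automaton on two explicit words. On suitable cycles, each register evolves by itself under maps of the form $t\mapsto\max\{t+c,d\}$. Any two such maps satisfy an *exchange inequality*, and the output inherits it by monotonicity. No asymptotic estimates are needed, and the output expression is never expanded.

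*Relation to earlier work.* Stable registers, the resetting of the other registers, and the one-variable form of the updates are ideas from [7]. So is the intuition that an automaton which counts the $a$'s before a long block of $b$'s must also count those after it. We obtain the structure of cycles from idempotent register flows, a standard tool for streaming string transducers [4, 8]. Mazowiecki, Puch and Smertnig [5] use a similar flow analysis to pump a single word over a field. Our contribution is the exchange inequality and its use in place of the growth analysis.

*Organization.* Section 2 gives the definitions, and Section 3 describes the registers on idempotent cycles. Section 4 recovers the Fibonacci separation and is not needed afterwards. Section 5 proves the main theorem, and Section 6 discusses its hypotheses.

## 2. Preliminaries

**Semirings and expressions.** Let $(\mathbb S,\oplus,\odot)$ be a commutative semiring. Our two examples are the natural semiring $(\mathbb N,+,\cdot)$ and the max-plus semiring $(\mathbb N\cup\{-\infty\},\max,+)$. An *expression* over a finite set $X$ of registers is a term built from registers and elements of $\mathbb S$ using $\oplus$ and $\odot$. A *substitution* $\sigma$ assigns an expression to each register. It is *copyless* if each register occurs at most once in the whole list $(\sigma(y))_{y\in X}$.

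A map $\mathbb S\to\mathbb S$ is *affine* if it has the form $t\mapsto(c\odot t)\oplus d$ with $c,d\in\mathbb S$. The identity is affine, and combining an affine map with a constant by $\oplus$ or $\odot$ gives an affine map. Hence an expression with exactly one register occurrence defines an affine map.

**Cost register automata.** A CRA $\mathcal A=(Q,\Sigma,X,\delta,q_0,\nu_0,\mu)$ has finite sets of states, letters and registers, an initial state $q_0$, and an initial valuation $\nu_0:X\to\mathbb S$. On reading a letter $a$ in state $q$, where $\delta(q,a)=(q',\sigma)$, it moves to $q'$ and performs all assignments $y:=\sigma(y)$ simultaneously.

We write $q\cdot w$ for the state reached from $q$ on a word $w$, and $\nu_w$ for the valuation after reading $w$ from the initial configuration. The output $\mathcal A(w)$ is the value of the expression $\mu(q_0\cdot w)$ under $\nu_w$. The automaton is *copyless* if all its substitutions are copyless and no output expression repeats a register.

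The updates along a word $w$ read from $q$ compose to a substitution $\sigma_{q,w}$. Explicitly, $\sigma_{q,ww'}$ is obtained from $\sigma_{q\cdot w,\,w'}$ by replacing each register $y$ with $\sigma_{q,w}(y)$, without simplifying. This operation preserves copylessness.

## 3. Structure of idempotent cycles

Fix a copyless CRA $\mathcal A$ over $\mathbb S$. Each register passes its content to at most one register, so words act on the finite set $Z=Q\times(X\cup\{\bot\})$ by

$$
(q,x)\cdot w=\begin{cases}(q\cdot w,\ y)&\text{if $x$ occurs in }\sigma_{q,w}(y),\\ (q\cdot w,\ \bot)&\text{if there is no such }y.\end{cases}
$$

The second case includes $x=\bot$. The composition rule gives $(z\cdot w)\cdot w'=z\cdot ww'$ for all $z\in Z$. Write $w\sim w'$ if the two words induce the same map on $Z$. This relation is compatible with concatenation.

Put $p=|Z|!$. After $p$ iterations of a map $Z\to Z$, every point has reached a cycle, and the length of that cycle divides $p$. Therefore

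$$
w^pw^p\sim w^p\qquad\text{for every word }w. \tag{1}
$$

The next proposition says that on such idempotent words the registers do not interact.

**Proposition 1.** *Suppose that $uu\sim u$ and $uv\sim u$. Let $q=q_0\cdot u$ and $L=uu\,\{u,vu\}^*$. Then every word of $L$ leads from $q_0$ to $q$. Moreover, for every register $x$ there are affine maps $U_x,V_x$ such that*

$$
\nu_{wu}(x)=U_x(\nu_w(x))\quad\text{and}\quad\nu_{wvu}(x)=V_x(\nu_w(x))\qquad\text{for all }w\in L.
$$

*Proof.* By hypothesis, every point of the form $z\cdot u$ is fixed by both $u$ and $v$. Taking $z=(q_0,\bot)$ gives $q\cdot u=q\cdot v=q$, which proves the first claim. Call a register $x$ *stable* if $(q,x)$ is fixed by both $u$ and $v$.

Let $y$ be non-stable. Then $\sigma_{q,u}(y)$ contains no register: if it contained $x$, the point $(q,y)=(q,x)\cdot u$ would be fixed. So $\sigma_{q,u}(y)$ evaluates to a constant $k_y$. Every $w\in L$ ends with a copy of $u$ read from $q$, and hence $\nu_w(y)=k_y$. We take $U_y$ and $V_y$ to be the identity.

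Let $x$ be stable, and let $\sigma$ be $\sigma_{q,u}$ or $\sigma_{q,vu}$. Every stable register $x'$ occurs in $\sigma(x')$, and by copylessness this is its only occurrence in $\sigma$. Thus $\sigma(x)$ contains $x$ exactly once, and all its other registers $y$ are non-stable. After any word of $L$, these hold the constants $k_y$. Substituting the constants leaves an affine map of $x$, which we take as $U_x$ or $V_x$, respectively. ∎

## 4. Inexpressibility over the natural semiring

As a first application, we recover [7, Theorem 1]. The comparison of growth rates is that of [7]. See [3] for a characterization of the one-letter case over the rationals.

**Theorem 1.** *No copyless CRA over the natural semiring maps $a^n$ to the Fibonacci number $F_n$ for all $n$.*

*Proof.* Call a sequence of natural numbers *tame* if it is eventually zero or is $\Theta(n^kC^n)$ for integers $k\ge0$ and $C\ge1$. Constant sequences are tame, and so are sums and products of tame sequences.

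Suppose that such an automaton exists, and apply Proposition 1 with $u=a^p$ and $v$ empty. The value $t_n$ of a register after $u^{n+2}$ satisfies $t_{n+1}=ct_n+d$ for some $c,d\in\mathbb N$. This sequence is eventually constant if $c=0$ and arithmetic if $c=1$. If $c\ge2$, it equals $(t_0+e)c^n-e$, where $e=d/(c-1)$. It is tame in every case, so the output sequence $F_{p(n+2)}$ is tame.

But $F_{p(n+2)}=\Theta(\varphi^{pn})$, where $\varphi$ is the golden ratio, so $\varphi^p$ must be an integer. This is false: $\varphi^2=\varphi+1$ gives $\varphi^p=\alpha\varphi+\beta$ with integers $\alpha\geq1$ and $\beta$, and $\varphi$ is irrational. ∎

## 5. Inexpressibility over the max-plus semiring

We now work over $(\mathbb N\cup\{-\infty\},\max,+)$. Here the affine maps are $t\mapsto\max\{t+c,d\}$, and every expression is nondecreasing in each register.

### 5.1. The exchange inequality

**Lemma 1.** *For all affine maps $U,V$ and every $t$,*

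$$
U(V(U(U(t))))\;\le\;U(U(V(U(t)))).
$$

*Proof.* Write $U(t)=\max\{t+c,d\}$ and $V(t)=\max\{t+c',d'\}$. If $c=-\infty$, both sides equal $d$. Otherwise $c\ge0$. Put $s=U(t)$. Since $s\ge d$, we have $U(s)=s+c$, and so

$$
V(U(s))=\max\{s+c+c',\,d'\}\;\le\;V(s)+c\;\le\;U(V(s)).
$$

Apply the nondecreasing map $U$ to both ends. ∎

**Proposition 2.** *Let $\mathcal A$ be a copyless CRA over the max-plus semiring. If $uu\sim u$ and $uv\sim u$, then*

$$
\mathcal A(u^4vu^2)\;\le\;\mathcal A(u^3vu^3).
$$

*Proof.* Factor the two words as

$$
u^4vu^2=uu\cdot u\cdot u\cdot vu\cdot u,\qquad u^3vu^3=uu\cdot u\cdot vu\cdot u\cdot u .
$$

By Proposition 1, both lead to the same state $q$. The final values of a register $x$ on the two words are the left and right sides of Lemma 1, with $U=U_x$, $V=V_x$ and $t=\nu_{uu}(x)$. The claim follows because $\mu(q)$ is nondecreasing in each register. ∎

### 5.2. The separating function

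Write a word over $\{a,b,\#\}$ as $w=w_0\#w_1\#\cdots\#w_k$, with *blocks* $w_j\in\{a,b\}^*$. Let $|w|_a$ and $|w|_b$ count the letters $a$ and $b$ in $w$. Define

$$
f(w)=\max\Big\{\,|w|_a,\ \max_{0\le j\le k}\big(|w_0\cdots w_{j-1}|_a+|w_j|_b\big)\Big\}. \tag{2}
$$

This is the function called $f_{\mathcal B}^R$ in [7].

**Theorem 2** (Mazowiecki and Riveros). *No copyless CRA over the max-plus semiring computes $f$.*

*Proof.* Let $\mathcal A$ be a copyless CRA, take $p$ as in (1), and put

$$
u=(a\#b^p)^p,\qquad v=b^{3p}.
$$

By (1) we have $uu\sim u$ and $b^pv\sim b^p$. Since $u$ ends with $b^p$, also $uv\sim u$.

For $i\in\{3,4\}$, the word $u^ivu^{6-i}$ contains $6p$ letters $a$. One block contains $4p$ letters $b$, and it is preceded by $ip$ letters $a$. Its term in (2) is therefore $(i+4)p$. Every other block contains at most $p$ letters $b$, so every other term is at most $7p$. Hence

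$$
f(u^4vu^2)=8p\;>\;7p=f(u^3vu^3).
$$

By Proposition 2, $\mathcal A$ does not compute $f$. ∎

The two consequences drawn in [7] follow.

**Corollary 1.** *Copyless CRA over the max-plus semiring are not closed under reverse.*

*Proof.* Take the one-state copyless CRA of [7], with registers $x,y$ initialized to $0$. It performs $x:=x+1$ on $a$, $y:=y+1$ on $b$, and $(x,y):=(\max\{x,y\},0)$ on $\#$. Unmentioned registers keep their values. The output is $\max\{x,y\}$, which is the largest of $|w|_a$ and the numbers $|w_j|_b+|w_{j+1}\cdots w_k|_a$. This is the value of $f$ on the reverse of $w$. ∎

**Corollary 2.** *Over the max-plus semiring, copyless CRA are strictly less expressive than WA.*

*Proof.* Every function computed by a copyless CRA over a commutative semiring is computed by a WA over that semiring [6]. It remains to give a WA for $f$.

Take states $1,2,3$, all final, with $1$ and $2$ initial. States $1$ and $3$ loop on every letter, and state $2$ loops on $a$ and $b$. There are $\#$-transitions $1\to2$ and $2\to3$. The $a$-loop at $1$ and the $b$-loop at $2$ have weight $1$, and all other weights are $0$. The run that stays in state $1$ has weight $|w|_a$. The run that spends block $j$ in state $2$ has weight $|w_0\cdots w_{j-1}|_a+|w_j|_b$. There are no other runs, so the WA computes (2). ∎

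## 6. Conclusions

The proof of Theorem 2 uses copylessness only for the updates. The theorem therefore remains true when the outputs are arbitrary nondecreasing functions of the registers. The same proof also allows nonnegative real constants.

The sign condition used in Lemma 1 cannot be dropped. Over $(\mathbb Z\cup\{-\infty\},\max,+)$, start from $(x,y,z)=(0,0,-\infty)$ and use the copyless updates

$$
a:\ (x,y,z):=(x+1,\,y-1,\,z-1),\qquad b:\ y:=y+1,\qquad \#:\ (y,z):=(0,\max\{y,z\}).
$$

Then $x=|w|_a$ and $\max\{y,z\}=\max_j\big(|w_j|_b-|w_j\cdots w_k|_a\big)$, so the output $x+\max\{y,z,0\}$ equals $f(w)$.

Over fields, non-closure under reverse is conjectured in [5]. Proposition 1 applies there, but Lemma 1 depends on the order and would need a replacement.

## References

[1] S. Almagor, M. Cadilhac, F. Mazowiecki, G. A. Pérez. Weak cost register automata are still powerful. DLT 2018. arXiv:1804.06336.

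[2] R. Alur, L. D'Antoni, J. V. Deshmukh, M. Raghothaman, Y. Yuan. Regular functions and cost register automata. LICS 2013.

[3] C. Barloy, N. Fijalkow, N. Lhote, F. Mazowiecki. A robust class of linear recurrence sequences. arXiv:1908.03890.

[4] E. Filiot, S. N. Krishna, A. Trivedi. First-order definable string transformations. FSTTCS 2014.

[5] F. Mazowiecki, A. Puch, D. Smertnig. Pumping-like results for copyless cost register automata and polynomially ambiguous weighted automata. arXiv:2502.07356.

[6] F. Mazowiecki, C. Riveros. Maximal partition logic: towards a logical characterization of copyless cost register automata. CSL 2015.

[7] F. Mazowiecki, C. Riveros. Copyless cost-register automata: structure, expressiveness, and closure properties. arXiv:1504.01709. Preliminary version in STACS 2016. Theorem numbers refer to the full version.

[8] A. Muscholl, G. Puppis. Equivalence of finite-valued streaming string transducers is decidable. ICALP 2019. arXiv:1902.06973.
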